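\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\De}{\Delta}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
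\DeclareMathOperator{\Ch}{C}
\DeclareMathOperator{\Sq}{Sq}

\title[Existence of Rigid Dualizing Complexes]
{Hochschild Duality, Quasi-Compactness, and the Existence of Rigid Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020. Primary: 16E35; Secondary: 16E40, 16E65, 16P40}
\keywords{Rigid dualizing complexes, Hochschild homology, noetherian rings.}

\begin{document}

\begin{abstract}
Let $A$ be a noncommutative noetherian algebra, finitely generated over a field $\K$. For connected graded $A$, a theorem of Van den Bergh determines when there is a balanced dualizing complex, in terms of derived torsion at the augmentation ideal. An ungraded algebra has no such ideal, and Yekutieli and Zhang asked in 1998 which algebras have rigid dualizing complexes.

We give a necessary and sufficient condition. The place of derived torsion is taken by the Hochschild homology modules $\HH_q(A, \Hom_{\K}(M, A))$ of the finitely generated modules $M$. A rigid dualizing complex exists if and only if, on both sides, these modules are finitely generated, vanish above a fixed degree, and do not vanish identically on any block of $A$. The complex is then given by an explicit formula. Nothing is assumed about gradings, filtrations or the enveloping algebra.

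It follows that $A$ has a rigid dualizing complex if and only if its minimal prime factors do; that existence passes to finite extensions, corner rings and noetherian tensor products; and that a connected graded algebra with a rigid dualizing complex has a balanced one.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a left and right noetherian algebra over a field $\K$. We write $\ot$ for $\ot_{\K}$ and $A^{\en}$ for $A \ot A^{\op}$. A finitely generated module is called {\em finite}, and a finitely generated algebra is called {\em affine}.

A {\em dualizing complex} over $A$, as defined by A. Yekutieli \cite{Ye1}, is a complex $R \in \Db(A^{\en})$ that has finite cohomology modules and finite injective dimension on each side, and whose homothety morphisms
\[ A \to \RHom_A(R, R) \quad \text{and} \quad A \to \RHom_{A^{\op}}(R, R) \]
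are isomorphisms. The functors $\RHom_A(-, R)$ and $\RHom_{A^{\op}}(-, R)$ are then mutually inverse dualities between $\Df(A)$ and $\Df(A^{\op})$, the bounded derived categories of finite modules \cite[Proposition 1.3]{YZ1}.

The complex $R \ot R$ has an outer and an inner bimodule structure. Let
\[ \Sq(R) := \RHom_{A^{\en}}(A, R \ot R) , \]
formed with the outer structure, and made into an object of $\D(A^{\en})$ by the inner one. Following M. Van den Bergh, the dualizing complex $R$ is {\em rigid} if $R \cong \Sq(R)$. A rigid dualizing complex is unique up to isomorphism \cite[Proposition 8.2]{VdB}. The difficulty is existence, and here the basic result is the following one.

\begin{thm}[{\cite[Theorem 6.3, Proposition 8.2]{VdB}}] \label{thm:vdb}
Let $A$ be noetherian and connected graded, with augmentation ideal $\m$. Then $A$ has a balanced dualizing complex if and only if $A$ and $A^{\op}$ satisfy the $\chi$ condition and have finite local cohomological dimension. This complex is the graded dual of $\mathrm{R}\Gamma_{\m}(A)$, and it is rigid.
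\end{thm}

The $\chi$ condition of M. Artin and J.J. Zhang \cite{AZ} says that $\Ext^q_A(\K, M)$ has finite rank for all $q$ and all finite graded modules $M$. For rigidity after the grading is forgotten, see also \cite[Section 6]{YZ1}.

For ungraded algebras there are sufficient conditions. A rigid dualizing complex exists if $A$ has a filtration whose graded ring satisfies the conditions of Theorem \ref{thm:vdb} (see \cite{VdB}, \cite{YZ1}); if $A$ is a differential algebra of finite type \cite{YZ2}; or if $A$ is an AS Gorenstein Hopf algebra with bijective antipode \cite{BZ}. Q.S. Wu and Zhang \cite{WZ} treated complete semilocal algebras. The filtration method has limits, since an affine noetherian algebra may have no suitable filtration at all \cite{SZ2}. The introduction of \cite{YZ1} closes with two questions, and the first of them asks which noetherian affine algebras have (rigid) dualizing complexes.

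{\em Our purpose is to answer this question for rigid dualizing complexes, by a criterion of the same kind as Theorem \ref{thm:vdb} that is valid for every affine noetherian algebra.} We do not treat algebras that only have nonrigid dualizing complexes.

Derived torsion is not available for this purpose: the algebra $A$ might be simple. Here is its replacement. For a left $A$-module $M$, the space $\Hom_{\K}(M, A)$ is a bimodule by $(a \phi a')(m) := a \phi(a' m)$. Right multiplication on the values of $\phi$ commutes with this structure. So the Hochschild homology
\[ \De_q(M) := \HH_q \bigl( A, \Hom_{\K}(M, A) \bigr) \]
is a right $A$-module. We denote by $\De_A(M)$ the Hochschild chain complex that computes these modules, placed in degrees $\leq 0$, and we call $\De_A$ the {\em Hochschild duality functor}.

\begin{dfn} \label{dfn:main}
The functor $\De_A$ is called:
\begin{enumerate}
\item {\em coherent}, if $\De_q(M)$ is finite for all $q$ and all finite modules $M$;
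\item {\em finite dimensional}, if there is an integer $d$ such that $\De_q(M) = 0$ for all $q > d$ and all finite modules $M$;
\item {\em nondegenerate}, if no nonzero central idempotent of $A$ annihilates the right module $\bigoplus_q \De_q(A)$.
\end{enumerate}
\end{dfn}

For an indecomposable ring, item (3) only asks that some $\De_q(A)$ be nonzero. Our main theorem follows. It applies to all algebras of countable rank over $\K$, and so to all affine ones.

\begin{thm}[Existence of Rigid Dualizing Complexes] \label{thm:A}
For a noetherian $\K$-algebra $A$ of countable rank, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $A$ has a rigid dualizing complex.
\item[(ii)] The functors $\De_A$ and $\De_{A^{\op}}$ are coherent, finite dimensional and nondegenerate.
\end{enumerate}
When they hold, the rigid dualizing complex is
\[ R = \De_A(A) = A \ot^{\mathrm{L}}_{A^{\en}} \Hom_{\K}(A, A) , \]
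and $\Ext^{-q}_A(M, R) \cong \De_q(M)$ for every finite module $M$. In particular, $R$ has injective dimension $\leq 0$ on both sides.
\end{thm}

The proof is completed in Section \ref{sec:exist}, where the statement appears as Theorem \ref{thm:main}. The ring $A^{\en}$ is not assumed to be noetherian, and $A$ is not assumed to be finitely presented.

Condition (ii) is tested on modules, one side at a time. It can therefore be transported along constructions for which no candidate bimodule complex is in sight. A homomorphism $A \to B$ is {\em finite} if $B$ is a finite $A$-module on each side.

\begin{thm}[Permanence] \label{thm:B}
Let $A$ and $B$ be noetherian $\K$-algebras of countable rank.
\begin{enumerate}
\item $A$ has a rigid dualizing complex if and only if $A / \p$ has one for every minimal prime ideal $\p$.
\item If $A$ has a rigid dualizing complex, then so do the target of every finite homomorphism from $A$, every corner ring $e A e$, and the invariant ring $A^G$ of every finite group $G$ of automorphisms whose order is invertible in $\K$.
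\item If $A$ and $B$ have rigid dualizing complexes $R_A$ and $R_B$, and $A \ot B$ is noetherian, then $R_A \ot R_B$ is a rigid dualizing complex over $A \ot B$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec:apps}. There we also show that a connected graded algebra with a rigid dualizing complex, in the ungraded sense, satisfies the conditions of Theorem \ref{thm:vdb} (Corollary \ref{cor:graded}). Thus the two criteria agree where both make sense.

Our method is taken from the paper of R. Vyas and Yekutieli \cite{VY}. They show that a derived torsion functor which commutes with direct sums is the derived tensor product with a complex of bimodules. They deduce the symmetry of derived torsion from the fact that tensor operations on opposite sides commute. We apply these two steps to the functor
\[ N \mapsto A \ot^{\mathrm{L}}_{A^{\en}} \Hom_{\K}(M, N) , \]
which does not come from a torsion class; see Theorems \ref{thm:rep} and \ref{thm:sym}. Comparing both sides with a functor over $A^{\en}$ goes back to \cite{VdB}.

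Two further points need new arguments. One is that commutation with direct sums is automatic in countable rank (Sections \ref{sec:count} and \ref{sec:rep}). The other is biduality, which in the graded case can be checked on the residue field. Here we first prove that $\De_A(A)$ is isomorphic to its square. This forces biduality to hold on a direct factor of $A$, and nondegeneracy excludes the other factor.

For commutative algebras of finite type, the formula for $R$ in Theorem \ref{thm:A} is known from the work of S.B. Iyengar, J. Lipman and A. Neeman \cite{ILN}, and it suggested the definition of $\De_A$. A commutative relative of Theorem \ref{thm:B}(1), on lifting dualizing complexes through thickenings, is in \cite{Ly}.

\section{Finiteness in Countable Rank} \label{sec:count}

This section contains the two arguments in which countability is used.

\begin{conv}
Rings are algebras over the field $\K$, and functors are $\K$-linear. Modules are left modules, and right $A$-modules are identified with $A^{\op}$-modules. {\em Rank} means dimension over $\K$, and {\em countable} includes finite. Complexes are indexed cohomologically, and maps between them follow the Koszul sign rule.
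\end{conv}

The first argument is a linear version of an observation of B. Gray \cite{Gr} on $\lim^1$ of countable groups.

\begin{lem} \label{lem:tower}
Let $\{ V_n \}$ be an inverse sequence of $\K$-modules of countable rank. Suppose that $V := \lim V_n$ and $\lim^1 V_n$ have countable rank. Then the kernels and the cokernels of the maps $V \to V_n$ form pro-zero systems.
\end{lem}

\begin{proof}
If the transition maps of a sequence are surjective, and infinitely many of them are not injective, then the limit is an infinite product of nonzero $\K$-modules. Such a product has uncountable rank.

Fix $n$, and let $V_{n, m}$ be the image of $V_m \to V_n$. There is a surjection from $\lim^1_m V_m$ onto
\[ {\lim_m}^1 \, V_{n, m} = \operatorname{Coker} \bigl( V_n \to \lim_m \, (V_n / V_{n, m}) \bigr) . \]
So $\lim_m (V_n / V_{n, m})$ has countable rank, and the sequence $V_{n, m}$ stabilizes, say at $V'_n$. The system $\{ V_n / V'_n \}$ is pro-zero. The system $\{ V'_n \}$ has surjective transitions and limit $V$. Since $V$ has countable rank, $V \to V'_n$ is bijective for large $n$.
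\end{proof}

\begin{prop} \label{prop:tower}
Let $\Lambda$ be a ring, $Q$ a bounded above complex of countably generated free $\Lambda$-modules, and $X$ a bounded complex of $\Lambda$-modules of countable rank. Suppose that the cohomology modules of $\Hom_{\Lambda}(Q, X)$ have countable rank. Then for every $\K$-module $W$ the canonical maps
\begin{align*}
\Hom_{\K}(X, W) \ot_{\Lambda} Q & \to \Hom_{\K} \bigl( \Hom_{\Lambda}(Q, X), W \bigr) , \\
\Hom_{\Lambda}(Q, X) \ot W & \to \Hom_{\Lambda}(Q, X \ot W)
\end{align*}
are quasi-isomorphisms.
\end{prop}

\begin{proof}
Choose bases for the terms of $Q$. As $Q$ is bounded above, it is the union of an increasing sequence of subcomplexes $Q_n$, each spanned by finitely many basis elements. Put $V^i_n := \Ho^i(\Hom_{\Lambda}(Q_n, X))$. There are Milnor exact sequences
\[ 0 \to {\lim}^1 \, V^{i - 1}_n \to \Ho^i(\Hom_{\Lambda}(Q, X)) \to \lim V^i_n \to 0 . \]
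Hence Lemma \ref{lem:tower} applies for every $i$. The $\lim^1$ terms vanish, and $\{ V^i_n \}$ is pro-isomorphic to the constant system $\Ho^i(\Hom_{\Lambda}(Q, X))$.

Both canonical maps are bijective when $Q$ is replaced by $Q_n$. For the first map we now pass to the direct limit in $n$. For the second we use the Milnor sequence of the systems $\{ V^i_n \ot W \}$, which are again pro-constant.
\end{proof}

The second argument rests on Banach's proof of the open mapping theorem. Call a topological $\K$-module {\em admissible} if it is complete and Hausdorff, and zero has a neighborhood basis that is a descending sequence of open subspaces of countable corank. Finite products and closed subspaces of admissible modules are admissible.

\begin{lem} \label{lem:open}
Let $p_m : W_m \to V$, for $m \geq 1$, be continuous linear maps of admissible $\K$-modules, whose images cover $V$. Then one of the maps $p_m$ is open.
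\end{lem}

\begin{proof}
Let $\{ W_{m, r} \}_{r \geq 1}$ be a neighborhood basis of $W_m$ as above, and let $T_{m, r}$ be the closure of $p_m(W_{m, r})$.

Suppose that for every $m$ there is an $r$ such that $T := T_{m, r}$ is not open. The image of $p_m$ is contained in a countable union of subspaces $T + E$, with $E$ of finite rank. The image of $E$ in the Hausdorff module $V / T$ is discrete, so it is closed. It is not open, because $V / T$ is not discrete. Thus $T + E$ is closed and has empty interior. So the complete metrizable space $V$ is a countable union of nowhere dense sets, contradicting Baire's theorem.

Fix $m$ such that all the $T_{m, r}$ are open, and let $v \in T_{m, r}$. We can successively choose $w_s \in W_{m, s}$, for $s \geq r$, such that
\[ v - p_m(w_r + \cdots + w_s) \in T_{m, s + 1} . \]
The series $\sum w_s$ converges to an element $w \in W_{m, r}$. By continuity the subspaces $T_{m, s}$ tend to zero, so $p_m(w) = v$. Therefore $p_m(W_{m, r}) = T_{m, r}$ is open.
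\end{proof}

\begin{dfn}
Let $A$ be a ring. For a countably generated free $A$-module $L$ put $h_L := \Hom_A(L, -)$, a functor from $A$-modules to $\K$-modules. A {\em free functor} is a countable direct sum of such functors.
\end{dfn}

By Yoneda's lemma, morphisms from $\bigoplus_j h_{L_j}$ to a functor $T$ correspond to elements of $\prod_j T(L_j)$. In particular, a morphism from $h_L$ to a free functor lands in a finite subsum.

\begin{prop} \label{prop:contract}
Let $A$ be a ring of countable rank, and let $Z$ be a bounded above complex of free functors. If the complex $Z(A)$ is acyclic, then $Z$ is contractible.
\end{prop}

\begin{proof}
Step 1. Let $\partial : F \to F'$ and $\epsilon : h_L \to F'$ be morphisms of free functors, such that the image of $\epsilon_A$ is contained in the image of $\partial_A$. We claim that $\epsilon$ factors through $\partial$.

Write $F$ as an increasing union of finite subsums $h_{L_m}$. For each $m$, both $\epsilon$ and the restriction of $\partial$ to $h_{L_m}$ land in a finite subsum $h_{L'_m}$ of $F'$. They are given by homomorphisms $\alpha_m : L'_m \to L$ and $\beta_m : L'_m \to L_m$. With the topology of pointwise convergence, $V := \Hom_A(L, A)$ is a countable product of discrete copies of $A$, so it is admissible. So is the closed subspace
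\[ W_m := \{ (f, g) \in V \times \Hom_A(L_m, A) \mid f \alpha_m = g \beta_m \} . \]
By hypothesis the images of the projections $W_m \to V$ cover $V$. One of these projections is open, by Lemma \ref{lem:open}.

Let $\{ l_i \}$ be a basis of $L$, with coordinate functions $f_i \in V$. If the basis is infinite then $f_i \to 0$. So all but finitely many $f_i$ have lifts $(f_i, g_i) \in W_m$, and these can be chosen with $g_i \to 0$. After increasing $m$, the remaining $f_i$ have lifts too. The formula $g(x) := \sum_i g_i(x) \, l_i$ is a finite sum for each $x$, and it defines a homomorphism $g : L_m \to L$. Comparing coordinates gives $g \beta_m = \alpha_m$. The element $g \in F(L)$ is the required factorization.

\medskip \noindent
Step 2. We construct a contraction $s^j : Z^j \to Z^{j - 1}$ by descending induction on $j$. Given the $s^i$ for $i > j$, the endomorphism $\epsilon := \operatorname{id} - s^{j + 1} \partial$ of $Z^j$ satisfies $\partial \epsilon = 0$. Since $Z(A)$ is acyclic, Step 1 applies to the restriction of $\epsilon$ to each summand $h_L$ of $Z^j$. This gives $s^j$ with $\partial s^j = \epsilon$.
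\end{proof}

\section{The Hochschild Duality Functor} \label{sec:functor}

Here we set up the functor $\De_A$ on complexes, together with two comparison maps. From now on all rings have countable rank.

For a ring $A$ we fix a resolution $Q_A \to A$ by countably generated free $A^{\en}$-modules, such as the bar resolution. Any two choices are homotopy equivalent. For a tensor product we take $Q_{A \ot B} := Q_A \ot Q_B$. The Hochschild chain complex of a complex of bimodules $X$ is
\[ \Ch(A, X) := Q_A \ot_{A^{\en}} X . \]
The functor $\Ch(A, -)$ preserves quasi-isomorphisms, and $\Ch(A \ot B, X) = \Ch(B, \Ch(A, X))$.

\begin{dfn}
For bounded complexes of $A$-modules $M$ and $N$ let
\[ \Phi_A(M, N) := \Ch \bigl( A, \Hom_{\K}(M, N) \bigr) \quad \text{and} \quad \De_A(M) := \Phi_A(M, A) . \]
\end{dfn}

These functors preserve quasi-isomorphisms in each variable, so they induce triangulated functors on $\Db(A)$. Operators that commute with the action of $A$ on $M$ or on $N$ act on $\Phi_A(M, N)$. Thus $\De_A(M)$ is a bounded above complex of right $A$-modules. The complex $\De_A(A)$ is a complex of bimodules, whose left action comes from $(a * \phi)(x) := \phi(x a)$.

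Over a noetherian ring, products of flat modules are flat \cite{Ch}. So if $A$ is noetherian, then the terms of $\De_A(M)$ are flat right modules.

The first comparison map is
\begin{equation} \label{eqn:gamma}
\gamma_{M, N} : \De_A(M) \ot_A N \to \Phi_A(M, N) .
\end{equation}
It is induced by sending $\phi \ot n$ to the function $m \mapsto \phi(m) n$.

For the second, associate to $\phi \in \Hom_{\K}(M, A)$ and $m \in M$ the function $x \mapsto \phi(x m)$ on $A$. This gives a chain map $\De_A(M) \to \Hom_A(M, \De_A(A))$. Fix a K-injective resolution $\De_A(A) \to I$ over $A^{\en}$; it is also K-injective over $A$. We get a map of complexes of right $A$-modules
\begin{equation} \label{eqn:psi}
\psi_M : \De_A(M) \to \Hom_A(M, I) = \RHom_A \bigl( M, \De_A(A) \bigr) .
\end{equation}
It is functorial in $M \in \Db(A)$, and it is a quasi-isomorphism when $M$ is a finite free module.

\begin{lem} \label{lem:wayout}
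Let $A$ be a ring, $\mathsf{E}$ a class of $A$-modules, and $d$ an integer. Assume:
\begin{enumerate}
\item[(a)] $\De_q(M) = 0$ for $q > d$, whenever $M \in \mathsf{E}$ or $M = A$.
\item[(b)] For every $M \in \mathsf{E}$ there is an exact sequence $0 \to M' \to L \to M \to 0$, where $M' \in \mathsf{E}$ and $\psi_L$ is a quasi-isomorphism.
\end{enumerate}
Then $\psi_M$ is a quasi-isomorphism for all $M \in \mathsf{E}$.
\end{lem}

\begin{proof}
Let $\Xi(M)$ be the cone of $\psi_M$. By (a), $\Ho^i(\Xi(M)) = 0$ for $i < -d - 1$ and $M \in \mathsf{E}$. By (b), $\Ho^i(\Xi(M)) \cong \Ho^{i - 1}(\Xi(M'))$. Now use induction on $i$.
\end{proof}

\begin{prop} \label{prop:psi}
If $A$ is noetherian and $\De_A$ is finite dimensional, then $\psi_M$ is a quasi-isomorphism for all $M \in \Df(A)$, and $\De_A(A)$ has injective dimension $\leq 0$ as a complex of left modules.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:wayout} to the class of finite modules, and pass to complexes by taking cones. For a finite module $M$ and $i > 0$ we obtain $\Ext^i_A(M, \De_A(A)) = \Ho^i(\De_A(M)) = 0$. Baer's criterion gives the last assertion.
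\end{proof}

The functor $\De_A$ is unchanged by a finite change of rings.

\begin{prop} \label{prop:change}
Let $A \to B$ be a homomorphism of noetherian rings, such that $B$ is a finite right $A$-module. For every $B$-module $M$ there is an isomorphism $\De_A(M) \cong \De_B(M)$ in $\D(A^{\op})$.
\end{prop}

\begin{proof}
Consider the $A$-$B$-bimodule $X := \Hom_{\K}(M, A)$. As a left $A$-module it is a product of copies of $A$, so it is flat. Since $B$ is a finitely presented right $A$-module, $B \ot_A X \cong \Hom_{\K}(M, B)$. Hence
\[ \De_A(M) \cong (B \ot_A Q_A) \ot_{A \ot B^{\op}} X \quad \text{and} \quad \De_B(M) \cong Q_B \ot_{A \ot B^{\op}} X . \]
Both $B \ot_A Q_A$ and $Q_B$ are resolutions of the $B$-$A$-bimodule $B$. The first is free. The terms of the second are sums of copies of $B \ot B$, and these are acyclic for $(-) \ot_{A \ot B^{\op}} X$ because $X$ is flat over $A$. So a comparison map between the resolutions induces a quasi-isomorphism. It commutes with the remaining right action of $A$ on $X$.
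\end{proof}

\begin{exa}
If $A$ has finite rank then $\Hom_{\K}(M, A) = \Hom_{\K}(M, \K) \ot A$, and so $\De_A(M) \cong \Hom_{\K}(M, \K)$. If $A = \K[t]$, then $\De_A(A)$ is the two term complex given by the commutator with $t$ on $\Hom_{\K}(A, A)$. This operator is surjective with kernel $A$, so $\De_A(A) \cong A[1]$.
\end{exa}

\begin{exa}
Nondegeneracy does not follow from the other two conditions. Let $\K := \mathbb{Q}$, $A := \K(t_1, t_2, \ldots)$ and $A_n := \K[t_1, \ldots, t_n]$. The Koszul resolution gives
\[ \HH_q \bigl( A_n, \Hom_{\K}(A, A) \bigr) \cong \Ext^{n - q}_{A_n}(A, A) . \]
This vanishes for $n > q$, since $A$ is an injective $A_n$-module. The left side is unchanged if $A_n$ is replaced by its fraction field. Passing to the direct limit shows that $\De_q(A) = 0$ for all $q$. So $\De_A$ is coherent and finite dimensional, but degenerate. It is known that this field has no rigid dualizing complex \cite[Example 3.13]{YZ1}.
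\end{exa}

\section{Quasi-Compactness and Representability} \label{sec:rep}

In the terminology of \cite{VY}, a functor is {\em quasi-compact} if it commutes with infinite direct sums. There this property is a hypothesis of the representability theorem. For the functors $\Ho^i(\Phi_A(M, -))$ it is a consequence of coherence, by item (1) of the next theorem.

\begin{thm}[Representability] \label{thm:rep}
Let $A$ be a noetherian ring such that $\De_A$ is coherent, and let $M$ be a bounded complex of finite $A$-modules.
\begin{enumerate}
\item For every $A$-module $N$, the map
$\gamma_{M, N} : \De_A(M) \ot_A N \to \Phi_A(M, N)$
is a quasi-isomorphism.
\item For every bounded complex of right $A$-modules $Y$ there is an isomorphism
\[ \RHom_{A^{\en}}(A, M \ot Y) \cong \RHom_{A^{\op}} \bigl( \De_A(M), Y \bigr) . \]
It is given by a chain map that is functorial in $Y$.
\end{enumerate}
\end{thm}

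\begin{proof}
The complex $\De_A(M)$ is bounded above and has finite cohomology modules. Choose a quasi-isomorphism $P \to \De_A(M)$, where $P$ is a bounded above complex of finite free right modules. Composing with $\gamma$ gives a map of complexes of functors
\begin{equation} \label{eqn:he}
P \ot_A (-) \to \Phi_A(M, -) .
\end{equation}
Both sides are bounded above complexes of free functors. For the right side this is because $\Hom_{\K}(M^i, -) = h_{A \ot M^i}$, and $M^i$ has countable rank. The map (\ref{eqn:he}) is a quasi-isomorphism when evaluated at $A$. By Proposition \ref{prop:contract} its cone is contractible, so it is a homotopy equivalence.

\medskip \noindent
(1) Evaluate (\ref{eqn:he}) at $N$. The map $P \ot_A N \to \De_A(M) \ot_A N$ is a quasi-isomorphism, since $P$ and $\De_A(M)$ are bounded above complexes of flat modules. The assertion follows.

\medskip \noindent
(2) Take the complexes of morphisms from the two sides of (\ref{eqn:he}) to $Y \ot_A (-)$. For the left side we get $\Hom_{A^{\op}}(P, Y)$. By Yoneda's lemma, the complex of morphisms from $\Hom_{\K}(M, -)$ to $Y \ot_A (-)$ is $M \ot Y$, where $m \ot y$ acts by $\phi \mapsto y \ot \phi(m)$. This identification respects the bimodule structures. So for the right side we get $\Hom_{A^{\en}}(Q_A, M \ot Y)$. Thus (\ref{eqn:he}) induces a homotopy equivalence
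\begin{equation} \label{eqn:corep}
\Hom_{A^{\en}}(Q_A, M \ot Y) \to \Hom_{A^{\op}}(P, Y) ,
\end{equation}
functorial in $Y$.
\end{proof}

\section{From Rigid Complexes to Hochschild Duality} \label{sec:necess}

In this section we show that the conditions of Definition \ref{dfn:main} are necessary. Throughout, $A$ is a noetherian ring with a rigid dualizing complex $R$. We write $(-)^{\vee}$ for both $\RHom_A(-, R)$ and $\RHom_{A^{\op}}(-, R)$.

\begin{lem} \label{lem:coev}
For $M \in \Df(A)$ there is a morphism $u : A \to M \ot M^{\vee}$ in $\D(A^{\en})$, such that the map
\[ \Hom_{\D(A^{\op})}(M^{\vee}, Y) \to \Hom_{\D(A^{\en})}(A, M \ot Y) , \quad f \mapsto (\operatorname{id} \ot f) \circ u , \]
is bijective for every $Y \in \Df(A^{\op})$.
\end{lem}

\begin{proof}
Resolve $M^{\vee}$ and $Y^{\vee}$ by bounded above complexes of finite free modules. Biduality then gives
\[ M \ot Y \cong \RHom_{A^{\en}}(Y^{\vee} \ot M^{\vee}, R \ot R) , \]
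where $\RHom$ is formed with the inner structure of $R \ot R$. Apply $\RHom_{A^{\en}}(A, -)$ for the outer structure, interchange the two $\RHom$ operations, and use rigidity. The result is
\begin{align*}
\RHom_{A^{\en}}(A, M \ot Y) & \cong \RHom_{A^{\en}}(Y^{\vee} \ot M^{\vee}, R) \\
& \cong \RHom_{A^{\op}}(M^{\vee}, Y^{\vee \vee}) \cong \RHom_{A^{\op}}(M^{\vee}, Y) .
\end{align*}
These isomorphisms are functorial in $Y$. Take $\Ho^0$ and use Yoneda's lemma.
\end{proof}

\begin{thm} \label{thm:necess}
For every finite $A$-module $M$ there is an isomorphism $\De_A(M) \cong \RHom_A(M, R)$ in $\D(A^{\op})$. Consequently $\De_A$ is coherent, finite dimensional and nondegenerate.
\end{thm}

\begin{proof}
Let $P$ be a bounded above complex of finite free right modules representing $M^{\vee}$. Represent the morphism of Lemma \ref{lem:coev} by a chain map $u : Q_A \to M \ot P$. For a bounded complex of $A$-modules $N$ define
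\[ \theta_N : \Phi_A(M, N) \to P \ot_A N , \quad x \ot \phi \mapsto \sum\nolimits_j p_j \ot \phi(m_j) , \]
where $u(x) = \sum_j m_j \ot p_j$. This is a morphism of triangulated functors on $\Db(A)$. So the complexes $N$ for which $\theta_N$ is a quasi-isomorphism form a thick subcategory $\mathsf{N} \subseteq \Db(A)$.

Let $Y$ be a bounded complex of finite right modules, let $W$ be a $\K$-module, and put $N := \Hom_{\K}(Y, W)$. Then
\[ \Hom_{\K}(M, N) \cong \Hom_{\K}(M \ot Y, W) , \quad P \ot_A N \cong \Hom_{\K} \bigl( \Hom_{A^{\op}}(P, Y), W \bigr) . \]
Under these identifications $\theta_N$ is the composite
\begin{align*}
\Ch \bigl( A, \Hom_{\K}(M \ot Y, W) \bigr) & \to \Hom_{\K} \bigl( \Hom_{A^{\en}}(Q_A, M \ot Y), W \bigr) \\
& \to \Hom_{\K} \bigl( \Hom_{A^{\op}}(P, Y), W \bigr) .
\end{align*}
The second arrow is dual to $f \mapsto (\operatorname{id} \ot f) \circ u$, which is a quasi-isomorphism by Lemma \ref{lem:coev}. In particular $\Hom_{A^{\en}}(Q_A, M \ot Y)$ has cohomology of countable rank. So the first arrow is a quasi-isomorphism by Proposition \ref{prop:tower}. Hence $N \in \mathsf{N}$.

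Taking $Y \cong R$ in $\D(A^{\op})$, we see that $\mathsf{N}$ contains
\[ \Hom_{\K}(R, W) \cong \RHom_A \bigl( R, \Hom_{\K}(A, W) \bigr) . \]
Every injective $A$-module $J$ is a summand of some $\Hom_{\K}(A, W)$, so $\RHom_A(R, J) \in \mathsf{N}$. Since $R$ has a finite injective resolution on the left, $\mathsf{N}$ contains $\RHom_A(R, R) \cong A$. Thus $\theta_A : \De_A(M) \to P$ is a quasi-isomorphism. It is right $A$-linear by functoriality.

We conclude that $\De_q(M) \cong \Ext^{-q}_A(M, R)$. These modules are finite, and they vanish when $-q$ is below the lowest cohomological degree of $R$. For a nonzero idempotent $e$ we have $R e \cong (e A)^{\vee} \neq 0$, which gives nondegeneracy.
\end{proof}

\section{Symmetric Hochschild Duality} \label{sec:sym}

We now compare the left and right Hochschild duality functors. This is done through the ring $A^{\en}$, and with no extra work we can handle other tensor products too. These tensor products need not be noetherian.

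\begin{conv} \label{conv:AB}
In this section $A$ and $B$ are noetherian rings, and the functors $\De_A$, $\De_{A^{\op}}$, $\De_B$ and $\De_{B^{\op}}$ are coherent and finite dimensional.
\end{conv}

\begin{thm}[Symmetry] \label{thm:sym}
There are isomorphisms
\[ \De_A(A) \cong \De_{A^{\en}}(A) \cong \De_{A^{\op}}(A) \]
in the derived category of $A$-bimodules. Hence $\De_A(A)$ has bounded cohomology that is finite on both sides, and it has injective dimension $\leq 0$ on both sides.
\end{thm}

\begin{proof}
By definition
\[ \De_{A^{\en}}(A) = \Ch \bigl( A^{\op}, \Phi_A(A, A \ot A^{\op}) \bigr) . \]
Theorem \ref{thm:rep}(1), for the free $A$-module $A \ot A^{\op}$, says that
\[ \gamma : \De_A(A) \ot A^{\op} \to \Phi_A(A, A \ot A^{\op}) \]
is a quasi-isomorphism. It respects all the remaining actions. In the $A^{\op}$-bimodule structure that is used to form $\Ch(A^{\op}, -)$, the left action is on the factor $A^{\op}$, and the right action is the left action $*$ of $A$ on $\De_A(A)$.

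For any ring $\Lambda$ and any complex of right $\Lambda$-modules $Z$, there is a functorial quasi-isomorphism of complexes of right $\Lambda$-modules
\[ \Ch(\Lambda, Z \ot \Lambda) \cong Z \ot_{\Lambda} Q_{\Lambda} \to Z . \]
With $\Lambda := A^{\op}$ and $Z := \De_A(A)$ we obtain $\De_{A^{\en}}(A) \cong \De_A(A)$. Exchanging $A$ and $A^{\op}$ gives the other isomorphism.

The cohomology of $\De_A(A)$ is bounded and finite on the right, and that of $\De_{A^{\op}}(A)$ is finite on the left. The bounds on injective dimension come from Proposition \ref{prop:psi}, for $A$ and for $A^{\op}$.
\end{proof}

\begin{lem} \label{lem:kunneth}
Let $M$ be a finite $A$-module and $M'$ a finite $B$-module. The map
\[ \De_A(M) \ot \De_B(M') \to \De_{A \ot B}(M \ot M') , \]
induced by the tensor product of linear maps, is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $N := \Hom_{\K}(M', A \ot B)$. It is an $A$-module with a commuting $B$-bimodule structure. We have
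\[ \Ch(B, N) = \Phi_B(M', A \ot B) \quad \text{and} \quad \De_{A \ot B}(M \ot M') = \Ch \bigl( B, \Phi_A(M, N) \bigr) . \]
The map in question is the composite
\begin{align*}
\De_A(M) \ot_A \bigl( A \ot \De_B(M') \bigr) & \to \De_A(M) \ot_A \Ch(B, N) \\
& \cong \Ch \bigl( B, \De_A(M) \ot_A N \bigr) \to \Ch \bigl( B, \Phi_A(M, N) \bigr) .
\end{align*}
The first arrow is obtained by tensoring $\gamma_{M', A \ot B}$ with $\De_A(M)$, a bounded above complex of flat modules. The last arrow is $\Ch(B, \gamma_{M, N})$. Both are quasi-isomorphisms, by Theorem \ref{thm:rep}(1) for $B$ and for $A$ respectively.
\end{proof}

In particular there is a quasi-isomorphism of complexes of $(A \ot B)$-bimodules
\begin{equation} \label{eqn:S}
\De_A(A) \ot \De_B(B) \to S := \De_{A \ot B}(A \ot B) .
\end{equation}

We have no bound on $\De_{A \ot B}(X)$ for a general module $X$, so Lemma \ref{lem:wayout} does not show that $\psi_X$ is a quasi-isomorphism. The next proposition is the substitute.

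\begin{prop} \label{prop:surj}
For every $X \in \Db(A \ot B)$, the map
\[ \psi_X : \De_{A \ot B}(X) \to \RHom_{A \ot B}(X, S) \]
is surjective on cohomology. In particular $S$ has injective dimension $\leq 0$ over $A \ot B$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kunneth}, condition (a) of Lemma \ref{lem:wayout} holds over the ring $A \ot B$ for the modules $M \ot M'$ with $M$ and $M'$ finite. First apply that lemma to the class in which $M$ is also free, using free presentations of $M'$. Then apply it to the class of all $M \ot M'$, using free presentations of $M$. We find that $\psi_{M \ot M'}$ is a quasi-isomorphism. Taking cones, the same holds for $M \in \Df(A)$ and $M' \in \Df(B)$.

By Theorem \ref{thm:sym} and formula (\ref{eqn:S}), the complex $S$ is itself isomorphic in $\Db(A \ot B)$ to such a complex $M \ot M'$. So $\psi_S$ is a quasi-isomorphism, and there is a class $t \in \Ho^0(\De_{A \ot B}(S))$ that is sent to $\operatorname{id}_S$. By the functoriality of $\psi$, any morphism $g : X[-i] \to S$ is the image of the class $g^*(t) \in \Ho^i(\De_{A \ot B}(X))$.

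For the last assertion, note that $\De_{A \ot B}(X)$ lies in degrees $\leq 0$ when $X$ is a module.
\end{proof}

\section{The Existence Theorem} \label{sec:exist}

In the next two lemmas, $A$ is a noetherian ring such that $\De_A$ and $\De_{A^{\op}}$ are coherent and finite dimensional. Let $R$ be a bounded complex of bimodules isomorphic to $\De_A(A)$, and write
\[ D := \RHom_A(-, R) \quad \text{and} \quad D^{\op} := \RHom_{A^{\op}}(-, R) . \]
By Proposition \ref{prop:psi} and Theorem \ref{thm:sym}, we have $D \cong \De_A$ on $\Df(A)$ and $D^{\op} \cong \De_{A^{\op}}$ on $\Df(A^{\op})$. Each of these functors takes values in the other category. Put $E := D(R) \in \Df(A^{\op})$, and embed the homothety morphism $\eta$ in a distinguished triangle
\begin{equation} \label{eqn:tri}
N \to A \xrightarrow{\eta} E \to N[1]
\end{equation}
in $\Df(A^{\op})$. Fix a bounded complex $M$ of finite left modules that is isomorphic to $R$ in $\D(A)$.

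\begin{lem} \label{lem:rigid}
There is an isomorphism $R \cong \Sq(R)$ in $\D(A^{\en})$, and $D^{\op}(N) = 0$.
\end{lem}

\begin{proof}
Use Section \ref{sec:sym} with $B := A^{\op}$. By Theorem \ref{thm:sym} and formula (\ref{eqn:S}), $S \cong R \ot R$. The left action of $A^{\en}$ on $S$ corresponds to the outer structure, and the right action to the inner structure. Also $\De_{A^{\en}}(A) \cong R$. So Proposition \ref{prop:surj}, with $X := A$, gives a morphism
\[ \psi : R \to \Sq(R) \]
in $\D(A^{\en})$ that is surjective on cohomology.

Let us compute $\Sq(R)$ as a complex of left modules. Its left action is the one on the second factor of $R \ot R$. Apply Theorem \ref{thm:rep}(2) with $Y := R$. Being functorial in $Y$, the chain map there respects this action, so
\[ \Sq(R) \cong \RHom_{A^{\en}}(A, M \ot R) \cong \RHom_{A^{\op}}(E, R) = D^{\op}(E) \]
in $\D(A)$. The morphism $D^{\op}(\eta) : D^{\op}(E) \to R$ has a section, namely the evaluation morphism $R \to D^{\op}(D(R))$. Hence
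\[ \Sq(R) \cong R \oplus D^{\op}(N[1]) \]
in $\D(A)$.

Thus $\Ho^i(\psi)$ is a surjection of left modules
\[ \Ho^i(R) \to \Ho^i(R) \oplus \Ho^i \bigl( D^{\op}(N[1]) \bigr) . \]
Its first component is a surjective endomorphism of a noetherian module, and is therefore bijective. It follows that $\Ho^i(\psi)$ is bijective and that the second summand is zero.
\end{proof}

\begin{lem} \label{lem:block}
There is a central idempotent $e \in A$ such that $N \cong e A$.
\end{lem}

\begin{proof}
We may take $N$ to be a bounded complex of finite right modules. Theorem \ref{thm:rep}(2), applied first over $A$ and then over $A^{\op}$, gives
\[ \RHom_{A^{\op}}(E, N) \cong \RHom_{A^{\en}}(A, M \ot N) \cong \RHom_A \bigl( D^{\op}(N), M \bigr) . \]
The usual adjunction gives
\[ \RHom_{A^{\op}}(N, E) \cong \RHom_A \bigl( R, D^{\op}(N) \bigr) . \]
Both complexes are zero by Lemma \ref{lem:rigid}. So the triangle (\ref{eqn:tri}) splits, and $A \cong N \oplus E$ in $\D(A^{\op})$. Therefore $N \cong e A$ and $E \cong (1 - e) A$ for an idempotent $e$. There are no nonzero homomorphisms between these two modules in either direction. This says that $e A (1 - e) = (1 - e) A e = 0$, so $e$ is central.
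\end{proof}

\begin{thm}[Existence of Rigid Dualizing Complexes] \label{thm:main}
A noetherian ring $A$ of countable rank has a rigid dualizing complex if and only if $\De_A$ and $\De_{A^{\op}}$ are coherent, finite dimensional and nondegenerate.

In this case the rigid dualizing complex is $R = \De_A(A)$. It has injective dimension $\leq 0$ on both sides, and $\RHom_A(M, R) \cong \De_A(M)$ for all $M \in \Df(A)$.
\end{thm}

\begin{proof}
A rigid dualizing complex over $A$ is also one over $A^{\op}$. So the conditions are necessary by Theorem \ref{thm:necess}.

Conversely, assume that they hold. By Theorem \ref{thm:sym}, $R$ has finite cohomology modules and injective dimension $\leq 0$ on both sides. For the central idempotent $e$ of Lemma \ref{lem:block} we have
\[ R e \cong D^{\op}(e A) \cong D^{\op}(N) = 0 . \]
As $\De_A$ is nondegenerate, $e = 0$. So $N = 0$, and $\eta : A \to \RHom_A(R, R)$ is an isomorphism. Since $R \cong \De_{A^{\op}}(A)$, the same argument over $A^{\op}$ shows that $A \to \RHom_{A^{\op}}(R, R)$ is an isomorphism. Thus $R$ is dualizing, and it is rigid by Lemma \ref{lem:rigid}. The last formula is Proposition \ref{prop:psi}.
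\end{proof}

\section{Permanence of Rigid Dualizing Complexes} \label{sec:apps}

In this last section we prove Theorem \ref{thm:B}, and then return to graded rings. Rings still have countable rank.

\begin{thm} \label{thm:finite}
Let $A \to B$ be a finite homomorphism of noetherian rings.
\begin{enumerate}
\item If $A$ has a rigid dualizing complex, then so does $B$.
\item Suppose that every finite left or right $A$-module is a direct summand of a module that has a finite filtration whose factors are restrictions of finite $B$-modules. If $B$ has a rigid dualizing complex, then so does $A$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the conditions of Theorem \ref{thm:main} on the left. The right side is handled in the same way. A finite $B$-module $M$ is finite over $A$, and $\De_A(M) \cong \De_B(M)$ by Proposition \ref{prop:change}.

\medskip \noindent
(1) It follows at once that $\De_B$ is coherent and finite dimensional. Let $e \in B$ be a nonzero central idempotent. Then
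\[ \De_B(B e) \cong \RHom_A(B e, R_A) \neq 0 , \]
and this complex is a direct summand of $\De_B(B)$. By Proposition \ref{prop:change} for the homomorphism $B \to B e$, the element $e$ acts as the identity on its cohomology. So $\De_B$ is nondegenerate.

\medskip \noindent
(2) Let $d$ be a bound for $\De_B$ as in Definition \ref{dfn:main}(2). Consider the $A$-modules $M$ for which all $\De_q(M)$ are finite, and zero for $q > d$. This class contains the finite $B$-modules, and it is closed under extensions and summands. So $\De_A$ is coherent and finite dimensional.

Let $e \in A$ be a central idempotent that annihilates the cohomology of $\De_A(A)$ on the right. By Propositions \ref{prop:change} and \ref{prop:psi},
\[ R_B \, e \cong \De_A(B) \, e \cong \RHom_A \bigl( B, \De_A(A) \, e \bigr) = 0 . \]
Since $R_B$ is dualizing, the image of $e$ in $B$ is zero. Then $e$ annihilates every iterated extension of $B$-modules. By hypothesis it annihilates $A$, so $e = 0$.
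\end{proof}

\begin{cor} \label{cor:primes}
A noetherian ring $A$ has a rigid dualizing complex if and only if $A / \p$ has one for every minimal prime $\p$. In particular, existence is unaffected by factoring out a nilpotent ideal.
\end{cor}

\begin{proof}
Let $B$ be the product of the finitely many rings $A / \p$. It has a rigid dualizing complex if and only if each factor does. Some product of minimal primes is zero, so the homomorphism $A \to B$ satisfies the hypothesis of Theorem \ref{thm:finite}(2). Now use both items of that theorem.
\end{proof}

\begin{cor}
Let $B$ be a noetherian ring with a rigid dualizing complex. Then each of the following rings has one.
\begin{enumerate}
\item A noetherian subring $A \subseteq B$, such that $A \to B$ is finite and split as a map of $A$-bimodules.
\item The ring $e B e$, for an idempotent $e \in B$.
\item The ring $B^G$, for a finite group $G$ of automorphisms whose order is invertible in $\K$.
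\end{enumerate}
\end{cor}

\begin{proof}
(1) A finite left $A$-module $M$ is a summand of $B \ot_A M$, and likewise on the right. Use Theorem \ref{thm:finite}(2).

\medskip \noindent
(2) The subring $e B e \times (1 - e) B (1 - e)$ is noetherian, and $B$ is finite over it on both sides \cite[Proposition 1.1.7]{MR}. The Peirce decomposition splits the inclusion. So (1) applies, and $e B e$ is a factor ring of this subring.

\medskip \noindent
(3) The skew group ring $B \rtimes G$ is finite over $B$. The ring $B^G$ is isomorphic to its corner at the idempotent $|G|^{-1} \sum_{g \in G} g$.
\end{proof}

\begin{thm} \label{thm:tensor}
Let $A$ and $B$ be noetherian rings with rigid dualizing complexes $R_A$ and $R_B$. Then $R_A \ot R_B$ has injective dimension $\leq 0$ on both sides over $A \ot B$. If $A \ot B$ is noetherian, then $R_A \ot R_B$ is its rigid dualizing complex.
\end{thm}

\begin{proof}
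By Theorem \ref{thm:main}, Convention \ref{conv:AB} is satisfied, and $R_A \ot R_B \cong S$ in the notation of (\ref{eqn:S}). The bounds on injective dimension come from Proposition \ref{prop:surj}, for $A, B$ and for $A^{\op}, B^{\op}$.

The cohomology of $S$ is finite on both sides. Resolving $R_A$ and $R_B$ by finite free modules gives
\[ \RHom_{A \ot B}(S, S) \cong \RHom_A(R_A, R_A) \ot \RHom_B(R_B, R_B) \cong A \ot B , \]
compatibly with the homothety morphisms. The same holds on the right. So $S$ is dualizing when $A \ot B$ is noetherian.

Put $X_A := R_A \ot R_A$ and $X_B := R_B \ot R_B$. For their outer structures, these are isomorphic to bounded complexes of countable rank. By rigidity they satisfy the hypothesis of Proposition \ref{prop:tower}, relative to $Q_A$ and $Q_B$. The second assertion of that proposition remains true when $W$ is a complex with bounded cohomology, since $\K$ is a field. So both maps
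\begin{align*}
& \Hom_{A^{\en}}(Q_A, X_A) \ot \Hom_{B^{\en}}(Q_B, X_B) \\
& \qquad \to \Hom_{A^{\en}} \bigl( Q_A, X_A \ot \Hom_{B^{\en}}(Q_B, X_B) \bigr) \\
& \qquad \to \Hom_{(A \ot B)^{\en}}(Q_A \ot Q_B, X_A \ot X_B)
\end{align*}
are quasi-isomorphisms. They respect the inner structures. Hence $\Sq(S) \cong \Sq(R_A) \ot \Sq(R_B) \cong S$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\begin{exa}
Let $G$ be a polycyclic-by-finite group. The ring $\K[G]$ has a rigid dualizing complex \cite{BZ}. If $G$ has exponential growth, then $\K[G]$ has no filtration with a noetherian connected graded ring \cite{StZ}, so the filtration method does not apply to it.

By Theorem \ref{thm:finite}(1), all factor rings of $\K[G]$ have rigid dualizing complexes. By Corollary \ref{cor:primes}, so does every affine noetherian ring whose minimal prime factors are factor rings of such group algebras. The groups may vary from one prime to another, and no relation between them is required.
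\end{exa}

\begin{cor} \label{cor:graded}
Let $A$ be a noetherian connected graded ring. Then $A$ has a rigid dualizing complex, as an ungraded ring, if and only if it has a balanced dualizing complex.
\end{cor}

\begin{proof}
One implication is contained in Theorem \ref{thm:vdb}. Assume that $A$ has a rigid dualizing complex. We check the conditions of Theorem \ref{thm:vdb} on the left; the right side is the same.

Let $d$ be a bound for $\De_A$, let $M$ be a finite graded module, and let $P$ be as in the proof of Theorem \ref{thm:rep}. For an $A$-module $L$ of finite rank, with dual $L^*$, we have $\Hom_{\K}(L, M) = M \ot L^*$. So (\ref{eqn:corep}) gives
\[ \Ext^q_A(L, M) \cong \Ho^q \bigl( \Hom_{A^{\op}}(P, L^*) \bigr) , \]
functorially in $L$. The right side has finite rank, so $\chi$ holds.

Now take $L := A / A_{\geq n}$ and pass to the direct limit. With $A^*$ denoting the graded dual of $A$, we get
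\[ \mathrm{R}^q \Gamma_{\m}(M) \cong \Ho^q \bigl( \Hom_{A^{\op}}(P, A^*) \bigr) . \]
The module $A^*$ is injective as a graded module. Its ungraded injective dimension is therefore at most $1$, by a result of Van den Bergh \cite{Ye2}. Here is the reason. Ungraded modules are equivalent to graded modules over $A[t^{\pm 1}]$, where $t$ has degree $1$. The module $A^*$ corresponds to $A^*[t^{\pm 1}]$, which is graded injective over $A$, being a direct sum of shifts of $A^*$. And $\RHom$ over $A[t^{\pm 1}]$ is the fiber of an endomorphism of $\RHom$ over $A$.

Since $P$ has cohomology in degrees $\geq -d$, it follows that $\mathrm{R}^q \Gamma_{\m}(M) = 0$ for $q > d + 1$. Local cohomology commutes with direct limits, so this bound holds for all graded modules.
\end{proof}

\begin{exa}
The idealizer ring of Stafford and Zhang \cite{SZ1}, and the na\"ive blowup algebras of Keeler, Rogalski and Stafford \cite{KRS}, are noetherian connected graded domains that fail the $\chi$ condition. By Corollary \ref{cor:graded}, they have no rigid dualizing complex, even in the ungraded sense.
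\end{exa}

Theorem \ref{thm:main}, like Theorem \ref{thm:vdb}, has hypotheses on both sides. We do not know if this is needed.

\begin{que}
Let $A$ be an affine noetherian ring such that $\De_A$ is coherent, finite dimensional and nondegenerate. Must $\De_{A^{\op}}$ have the same properties?
\end{que}

\end{document}
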